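\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BY}{\mathbb Y}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\NN}{\mathbf N}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Nonlinear PDEs for gap probabilities\\ from Cauchy determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adler, Cafasso and van Moerbeke showed that the Hirota equations of the KP hierarchy lead to nonlinear PDEs for the Fredholm determinants of the Airy and Pearcey kernels and of their analogues of any order, possibly modified by a rational factor. We give a short, self-contained proof of their theorem. Each term of the Fredholm series is an integral of a Cauchy determinant. The Hirota equations follow from the residue theorem, and the Virasoro constraints from integration by parts. No Grassmannians, Lax operators, vertex operators or asymptotic expansions are needed, and the rational factor requires no separate treatment.
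\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary derivation of the PDEs found by Adler, Cafasso and van Moerbeke \cite[Theorem 1.1]{ACvM} for the Fredholm determinants of the kernels
\begin{equation}\label{kernel}
K(\lb,\lb')=\frac1{(2\pi i)^2}\int_{\Gamma^+}du\int_{\Gamma^-}dv\,
\frac{\e^{-V(u)+\lb'u}}{\e^{-V(v)+\lb v}}
\left(\frac{u-w}{v-w}\right)^n\frac1{u-v},
\end{equation}
restricted to a union of disjoint intervals $E=\bigcup_{i=1}^r[a_{2i-1},a_{2i}]\subset\BR$. Here $V$ is a polynomial of degree $p+1\ge3$ and $n\ge0$ is an integer.

The motivating examples come from large families of non-intersecting Brownian motions. Near a regular boundary point of the region filled by the paths one sees the Airy process \cite{PrSp}, whose gap probabilities are such determinants with $p=2$ and $n=0$. Near a cusp one sees the Pearcey process \cite{TW}, for which $p=3$. Sending $n$ of the paths to a separate target produces the rational factor. These paths are the outliers of \cite{ADvM} when $p=2$ and the inliers of \cite{ADvMV} when $p=3$.

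\medskip
The statement requires some notation. Let $\omega=\e^{\pi i/(p+1)}$. For $1\le\ell\le p$ let $\mathcal C_\ell$ be the wedge $\BR_+\omega^\ell\cup\BR_+\bar\omega^\ell$, traversed from infinity to infinity in either direction. (The degenerate wedges $\ell=0,p+1$ would contribute nothing.) The contour $\Gamma^+$ is any union of wedges with $\ell$ even, and $\Gamma^-$ is any union of wedges with $\ell$ odd. If $n>0$, the pole $w$ lies off $\Gamma^-$.

We write $z=V'(u)^{1/p}$, expanded at $u=\infty$, and denote the inverse series by $u=\zeta(z)$. The polynomial $V(u)=u^{p+1}/(p+1)+O(u^{p-1})$, with $V(0)=0$, is parametrized by $t_1,\dots,t_{p-1}$ through
\begin{equation}\label{times}
\zeta(z)=z+\frac1p\sum_{k}kt_kz^{k-p}+O(z^{-p-1}).
\end{equation}
Thus $V=u^3/3-t_1u$ for $p=2$, and $V=u^4/4-t_2u^2-t_1u$ for $p=3$. The Grunsky coefficients $q_{jk}=q_{kj}$ of $\zeta$ are the polynomials in the $t_i$ defined by
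\begin{equation}\label{grunsky}
\log\frac{\zeta(z)-\zeta(s)}{z-s}=\sum_{j,k\ge1}q_{jk}\frac{z^{-j}s^{-k}}{jk}.
\end{equation}
With $\pl_k=\pl/\pl t_k$ and $\pl_w=\pl/\pl w$, put
\begin{gather*}
\pl=\sum_i\frac{\pl}{\pl a_i},\qquad
\vr=\sum_ia_i\frac{\pl}{\pl a_i},\qquad
\mathcal E=\vr-w\pl_w-\frac1p\sum_{k=2}^{p-1}kt_k\pl_k,\\
\nabla_1=\pl,\qquad \nabla_k=\pl_k\quad(1<k<p),\qquad \nabla_p=-\pl_w,
\end{gather*}
and $\{f,g\}_\pl=(\pl f)g-f\,\pl g$.

Define $S_\ell$ by $\exp\big(\sum_{k\ge1}x^k\pl_k/k\big)=\sum_{\ell\ge0}S_\ell x^\ell$. The two strings of KP symbols are
\[
\BY_\ell=S_{\ell+1}-\tfrac12\pl_1\pl_\ell,\qquad
\BY_{1,\ell-1}=\pl_1\pl_\ell-\tfrac12\pl_2\pl_{\ell-1}-\pl_1S_\ell .
\]
The Hirota equation of a symbol $P$ is $P\,\tau\circ\tau:=P(\pl_y)\big[\tau(t+y)\tau(t-y)\big]_{y=0}=0$. Only the monomials of even degree in $P$ contribute, and $\tau^{-2}P\,\tau\circ\tau$ is a polynomial in the derivatives of even order of $\log\tau$.

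\begin{theorem}[Adler--Cafasso--van Moerbeke]\label{main}
Let $p\ge2$ and $n\ge0$, and set $\BQ=\log\det(I-K\chi_E)|_{t_1=0}$ wherever the determinant is not zero. Each of the Hirota equations
\begin{equation}\label{list}
\BY_3,\dots,\BY_{p+1},\qquad \BY_{1,4},\dots,\BY_{1,p},\qquad
2(p+1)\BY_{p+2}+p\,\BY_{1,p+1}
\end{equation}
becomes a nonlinear PDE for $\BQ$ under the substitution
\begin{equation}\label{rule}
\begin{aligned}
\pl_j\pl_k\log\tau&\mapsto q_{jk}+\nabla_j\nabla_k\BQ &&(j,k\le p),\\
\pl_j\pl_{p+1}\log\tau&\mapsto q_{j,p+1}+(\mathcal E-j/p)\nabla_j\BQ &&(j=1,2),\\
\pl_{k_1}\cdots\pl_{k_m}\log\tau&\mapsto\nabla_{k_1}\cdots\nabla_{k_m}\BQ &&(m\ge4,\ k_i\le p),
\end{aligned}
\end{equation}
which covers all the derivatives that occur. (For $p=2$ the last Hirota equation in \eqref{list} reads $0=0$ and is to be dropped.) The PDEs involve only $\pl,\vr,\pl_2,\dots,\pl_{p-1}$ and, when $n>0$, $\pl_w$. In particular the following equations hold; for $n=0$ the terms with $\pl_w$ vanish.

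\medskip\noindent\fbox{\textbf{Case 1} $(p=2)$}
\begin{equation}\label{airy}
\pl^4\BQ+6(\pl^2\BQ)^2+\big(2-4(\vr-w\pl_w)\big)\pl\BQ+3\pl_w^2\BQ=0.
\end{equation}

\noindent\fbox{\textbf{Case 2} $(p=3)$} With $U=\pl^2\BQ-\frac23t_2$,
\begin{gather}
\pl^4\BQ+6(\pl^2\BQ)^2-8t_2\pl^2\BQ+3\pl_2^2\BQ+4\pl_w\pl\BQ=0,\label{P1}\\
\big(\pl_2\pl^2-2t_2\pl_2-3(\vr-w\pl_w)+1\big)\pl\BQ+6(\pl^2\BQ)(\pl_2\pl\BQ)-2\pl_2\pl_w\BQ=0,\label{P2}\\
(\vr-w\pl_w-2t_2\pl_2-2)\pl^2\BQ+\pl_2^3\BQ+2\{\pl_2\pl\BQ,\pl^2\BQ\}_\pl+2\pl_2\pl_w\pl\BQ=0,\label{P3}\\
\pl^4U+3\pl_2^2U+6\pl^2U^2+4\pl_w\pl U=0.\label{P4}
\end{gather}

\noindent\fbox{\textbf{Case 3} $(p\ge4)$} With $\alpha=\frac{p-1}pt_{p-1}$, $\beta=\frac{p-2}pt_{p-2}$ and $U=\pl^2\BQ-\alpha$,
\begin{gather}
\pl^4\BQ+6(\pl^2\BQ)^2+3\pl_2^2\BQ-4(3\alpha\pl+\pl_3)\pl\BQ=0,\label{G1}\\
\pl_2\pl^3\BQ+6(\pl_2\pl\BQ)(\pl^2\BQ-\alpha)+2\pl_2\pl_3\BQ-3(4\beta\pl+\nabla_4)\pl\BQ=0,\label{G2}\\
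\pl_2^3\BQ+2\{\pl_2\pl\BQ,\pl^2\BQ\}_\pl-2\pl_2\pl_3\pl\BQ-(2\alpha\pl_2-4\beta\pl-\nabla_4)\pl^2\BQ=0,\label{G3}\\
\pl^4U+3\pl_2^2U+6\pl^2U^2-4\pl_3\pl U=0.\label{G4}
\end{gather}
\end{theorem}

The substitution \eqref{rule} is the procedure of \cite{ACvM} in closed form (Remark \ref{same}), and the three cases contain all the examples in their Theorem 1.1. We have corrected three misprints in the arXiv text.
\begin{itemize}
\item The last symbol in \eqref{list} is the one used in their proof. Their statement has the coefficients $2(p+2)$ and $p+1$, which leave a term $\pl_1\pl_{p+2}$. Eliminating that term by means of $\BY_{p+2}$ leads back to \eqref{list}.
\item Their bracket is defined with the opposite sign. The appendix shows that the sign used here is the one that makes \eqref{P3} and \eqref{G3} follow from the preceding equations.
\item In their version of \eqref{G3}, for $n=0$, the term $\nabla_4=(1-\delta_{4,p})\pl_4$ is printed as $(1-\delta_{4,p})\pl$.
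\end{itemize}

The proof in \cite{ACvM} constructs a point of Sato's Grassmannian and identifies its wave functions with Airy-like integrals by a saddle point analysis. It then applies the vertex operator and Virasoro theory of \cite{ASvM}, and for $n>0$ it also needs the rational reductions of KP. We know of no other proof for general $p$, although individual equations have other derivations. For $n=0$, equation \eqref{P3} goes back to \cite{AOvM}. Bertola and Cafasso recovered the Pearcey equations \cite{BC1} and the Airy equation with outliers \cite{BC2} by Riemann--Hilbert methods, the latter through the KP equation. Fredholm determinant solutions of KP on a half-line are studied in \cite{PS,QR}; see \cite{DS} for recent extensions.

Our only tool is the expansion of the Fredholm determinant in Cauchy determinants. It displays $\det(I-K\chi_E)$ as a continuous superposition of solitons, whose times are the coefficients of $V$. The ingredients are known. The transfer of the determinant from $E$ to the contours is the starting point of \cite{BC1}. The bilinear identity for solitons is classical \cite{DJKM}, and continuous superpositions appear for instance in \cite{PS,KKN}. The covariance of KP under a change of spectral parameter, here $u\mapsto z$, is treated in \cite{KMMM} and \cite[Theorem 2.5]{Kaz}, and the link between $\tau$-functions and Grunsky coefficients in \cite{Teo}. Our contribution is to show that elementary forms of these ideas, all proved below, give the whole theorem.

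Section 2 proves an algebraic identity for Cauchy determinants. Section 3 expands the Fredholm determinant and derives its linear constraints. Section 4 combines the two, and the appendix writes out the three cases. We leave two questions open.
\begin{enumerate}
\item Does a multi-component version of Proposition \ref{bilinear} give PDEs for gap probabilities at several times?
\item Is there an equally direct argument for the kernels attached to general string equations in \cite{ACvM2}, which are not given by a formula like \eqref{kernel}?
\end{enumerate}

\section{KP theory from the residue theorem}

For a Laurent series at $u=\infty$, the symbol $(\cdot)_+$ denotes its polynomial part in $u$. A residue with no point indicated is the coefficient of $du/u$ at infinity, which is also the coefficient of $dz/z$ after the change of variable $u=\zeta(z)$. Let $y=(y_1,y_2,\dots)$ be formal variables, and put
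\[
B_k(u)=(z^k)_+,\qquad \xi_y=\sum_ky_kB_k,\qquad q(y)=\sum_{j,k}q_{jk}y_jy_k,\qquad
[z^{-1}]=\Big(\frac{z^{-k}}k\Big)_{k\ge1}.
\]
The $B_k$ are the Faber polynomials of $\zeta$, and the next lemma restates their classical generating function.

\begin{lemma}\label{faber}
For independent variables $u$ and $z$,
\[
\e^{\xi_{y-[z^{-1}]}(u)}=\frac{\zeta(z)-u}z\,\e^{\xi_y(u)},\qquad
\e^{q(y-[z^{-1}])+2\sum y_kz^k}=\zeta'(z)\,\e^{q(y)+2\xi_y(\zeta(z))}.
\]
\end{lemma}

\begin{proof}
Define polynomials $\tilde B_k$ by $\log\frac{\zeta(z)-u}z=-\sum_k\tilde B_k(u)z^{-k}/k$. At $u=\zeta(s)$ the left side is $\log(1-s/z)$ plus the series \eqref{grunsky}, so
\begin{equation}\label{Bq}
\tilde B_k(\zeta(s))=s^k-\sum_jq_{kj}\frac{s^{-j}}j .
\end{equation}
Hence $\tilde B_k=B_k$, which gives the first identity. The second follows from \eqref{Bq} and from $q([z^{-1}])=\log\zeta'(z)$, which is \eqref{grunsky} at $s=z$.
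\end{proof}

Let $\NN=\{1,\dots,N\}$, and take complex numbers $u_i,v_i$ $(i\in\NN)$ with $u_i\ne v_j$ for all $i,j$. For $I\subset\NN$ and a polynomial $f$, write
\[
C_I=\det\Big(\frac1{u_i-v_j}\Big)_{i,j\in I},\qquad
r_I(u)=\prod_{i\in I}\frac{u-u_i}{u-v_i},\qquad
f[I]=\sum_{i\in I}\big(f(u_i)-f(v_i)\big),
\]
with $C_\emptyset=1$. Note that $f[I]=0$ when $f$ is constant. Cauchy's product formula for $C_I$ gives
\begin{equation}\label{cauchy}
C_{I\cup\{k\}}=\frac{C_I}{u_k-v_k}\,\frac{r_I(u_k)}{r_I(v_k)}\qquad(k\notin I).
\end{equation}

\begin{proposition}\label{bilinear}
The power series
\[
\Phi(y)=\e^{q(y)}\sum_{I\sqcup J=\NN}C_IC_J\,\e^{\xi_y[I]-\xi_y[J]}
\]
is even, and $\BY_\ell(\pl_y)\Phi(0)=\BY_{1,\ell-1}(\pl_y)\Phi(0)=0$ for all $\ell\ge3$.
\end{proposition}

\begin{proof}
Exchanging $I$ and $J$ shows that $\Phi$ is even. By continuity we may assume that the $2N$ points are distinct. Lemma \ref{faber} gives, with $u=\zeta(z)$,
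\[
\e^{2\sum y_kz^k}\Phi(y-[z^{-1}])\,dz=\e^{q(y)}\sum_{I\sqcup J=\NN}R_{I,J}(u)\,du,
\]
where
\[
R_{I,J}(u)=C_IC_J\,\e^{\xi_y[I]-\xi_y[J]+2\xi_y(u)}\,\frac{r_I(u)}{r_J(u)}.
\]
The coefficient of any monomial in $y$ in $R_{I,J}$ is a rational function of $u$. Its finite poles are simple and lie among the $v_k$ with $k\in I$ and the $u_k$ with $k\in J$. These poles cancel in pairs: if $I\sqcup J\sqcup\{k\}=\NN$, then by \eqref{cauchy}
\[
\res_{u=u_k}R_{I,J\cup\{k\}}
=C_IC_J\,\e^{\xi_y[I]-\xi_y[J]+\xi_y(u_k)+\xi_y(v_k)}\,\frac{r_I(u_k)}{r_J(v_k)}
=-\res_{u=v_k}R_{I\cup\{k\},J}.
\]
So the residue of the sum at infinity is zero. Replacing $y$ by $-y$, and using evenness and Taylor's formula, we get
\[
\res\ \e^{-2\sum y_kz^k}\sum_{j\ge0}z^{-j}S_j(\pl_y)\Phi(y)\,dz=0.
\]
Differentiate this at $y=0$, either in $y_\ell$, or in both $y_1$ and $y_{\ell-1}$. Since $S_1=\pl_1$ and $2S_2=\pl_1^2+\pl_2$, the resulting operators acting on $\Phi$ are
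\begin{align*}
\pl_\ell S_1-2S_{\ell+1}&=-2\BY_\ell,\\
\pl_1\pl_{\ell-1}S_1-2\pl_{\ell-1}S_2-2\pl_1S_\ell+4S_{\ell+1}&=4\BY_\ell+2\BY_{1,\ell-1}.\qedhere
\end{align*}
\end{proof}

\section{$p$--Airy kernels, Cauchy determinants and Virasoro}

\subsection{Two more times}

We free the two top coefficients of $V$ by letting $k$ run from $1$ to $p+1$ in \eqref{times}. From now on $t=(t_1,\dots,t_{p+1})\in\BC^{p+1}$, with $t_{p+1}$ small, and $B_k=(z^k)_+$ as before.

\begin{lemma}\label{flows}
Condition \eqref{times} determines a polynomial $V=V_t$ of degree $p+1$ with $V(0)=0$, depending holomorphically on $t$. For $j,k\le p+1$, at fixed $u$,
\begin{equation}\label{dV}
\pl_kV'=-B_k',\qquad \pl_jB_k=-jk\,h_{j+k},\quad\text{where}\quad
h_m=\frac1p\Big(z^{m-p-1}\frac{dz}{du}\Big)_+ .
\end{equation}
If $t_{p+1}=0$, then
\begin{equation}\label{three}
B_1=u-t_p,\qquad B_p=V',\qquad B_{p+1}=uV'-\frac1p\sum_{k=1}^pkt_kB_k .
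\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_0$ be the right side of \eqref{times} without the error term, and let $z_0(u)$ be its inverse series. Condition \eqref{times} forces $V'=(z_0^p)_+$. Conversely, this choice gives $z=z_0+O(u^{-p})$, so $\zeta=\zeta_0+cz^{-p}+O(z^{-p-1})$, and $pc=\res\zeta\,d(z^p)=\res u\,dV'(u)=0$.

Differentiating $V'(\zeta(z))=z^p$ in $t_k$ at fixed $z$ gives
\[
\pl_kV'=-V''\,\pl_k\zeta=-pz^{p-1}\frac{dz}{du}\Big(\frac kpz^{k-p}+O(z^{-p-1})\Big)
=-\frac{d(z^k)}{du}+O(u^{-2}).
\]
Consequently, at fixed $u$ and because $k-p\le1$,
\[
\pl_j(z^k)=\frac kpz^{k-p}\,\pl_jV'=-\frac{jk}pz^{j+k-p-1}\frac{dz}{du}+O(u^{-1}).
\]
Taking polynomial parts yields \eqref{dV}. The identities \eqref{three} are the polynomial parts of $u=\zeta(z)$, $V'=z^p$ and $uV'=z^p\zeta(z)$.
\end{proof}

\subsection{The Fredholm series and its constraints}

The wedges touch at the origin without crossing, so we may take $\Gamma^+$ and $\Gamma^-$ to be a positive distance apart. To see this, replace $\mathcal C_\ell$ by $\mathcal C_\ell-\ell\delta$. By Cauchy's theorem the integral \eqref{kernel} is the same for all small $\delta>0$. As $\delta\to0$ it tends to the original integral by dominated convergence, since $|u+s-v|\ge c(|u|+|v|)$ for $u\in\mathcal C_\ell$, $v\in\mathcal C_m$, $\ell<m$ and $s\ge0$.

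On the contours, $\e^{V(v)-V(u)}$ decays like $\e^{-c|u|^{p+1}-c|v|^{p+1}}$, locally uniformly in $t$. This justifies all the operations under the integral sign below. Let
\[
F(t)=\det(I-K\chi_E)=\sum_{N\ge0}F_N,\qquad
F_N=\frac{(-1)^N}{N!}\int_{E^N}\det\big(K(\lb_i,\lb_j)\big)\,d\lb_1\cdots d\lb_N .
\]
By Hadamard's inequality the series converges absolutely and locally uniformly for complex $t$, $w$ and $a_i$. It may therefore be multiplied and differentiated term by term. Using the integration variable $v_i$ in row $i$ and $u_j$ in column $j$, we obtain
\begin{equation}\label{FN}
F_N=\frac{(-1)^N}{N!}\int_{(\Gamma^+\times\Gamma^-)^N}C_\NN\,\e^{-V[\NN]}\prod_{i=1}^N\rho(u_i,v_i)\,du_i\,dv_i,
\end{equation}
where
\[
\rho(u,v)=\frac1{(2\pi i)^2}\Big(\frac{u-w}{v-w}\Big)^n\int_E\e^{\lb(u-v)}d\lb .
\]

\begin{proposition}\label{virasoro}
On the hyperplane $t_{p+1}=0$,
\begin{equation}\label{vir}
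\pl_1F=\pl F,\qquad \pl_pF=-\pl_wF,\qquad
\pl_{p+1}F=\Big(\vr-w\pl_w-\frac1p\sum_{k=1}^pkt_k\pl_k\Big)F .
\end{equation}
\end{proposition}

\begin{proof}
Let $\langle f\rangle$ denote \eqref{FN} with the factor $f[\NN]$ inserted. By \eqref{dV}, $\pl_kF_N=\langle B_k\rangle$. In view of \eqref{three} it suffices to show that
\begin{equation}\label{ward}
\langle u\rangle=\pl F_N,\qquad \langle V'\rangle=-\pl_wF_N,\qquad
\langle uV'\rangle=(\vr-w\pl_w)F_N .
\end{equation}
Since $\int_E\e^{\lb(u-v)}d\lb=\sum_i(-1)^i\e^{a_i(u-v)}/(u-v)$, we have
\[
(u-v)\rho=\pl\rho,\qquad (\pl_u+\pl_v)\rho=-\pl_w\rho,\qquad
(u\pl_u+v\pl_v+1)\rho=(\vr-w\pl_w)\rho .
\]
The first relation gives the first identity in \eqref{ward}. For the other two, apply the operators $\sum_i(\pl_{u_i}+\pl_{v_i})$ and $\sum_i(u_i\pl_{u_i}+v_i\pl_{v_i}+2)$ to the integrand of \eqref{FN}. The results are total derivatives and integrate to zero. This gives the claim, because $C_\NN$ is translation invariant and homogeneous of degree $-N$.
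\end{proof}

\begin{remark}
The shape of the contours plays no further role. All our arguments apply to any disjoint contours without finite endpoints that end in rays of the same directions, so $\Gamma^-$ may pass on either side of $w$. Suppose moreover that $\operatorname{Re}u\le b-\delta$ on $\Gamma^+$ and $\operatorname{Re}v\ge b+\delta$ on $\Gamma^-$, with $\delta>0$, as in the Airy case. Then $\e^{b(\lb-\lb')}K(\lb,\lb')=O(\e^{-\delta(\lb+\lb')})$ on right half-lines, and the arguments also apply with $a_{2r}=+\infty$, this endpoint being omitted from $\pl$ and $\vr$.
\end{remark}

\section{PDEs for the Fredholm determinant}

Give $\pl_k$ and $y_k$ the weight $k$. Throughout this section, $P$ is the part of even degree of one of the symbols \eqref{list}. It is homogeneous of some weight $m\le p+3$.

\begin{lemma}\label{symbols}
\emph{(i)} The only monomials of $P$ that can contain an index larger than $p$ are $\pl_1\pl_{p+1}$ and $\pl_2\pl_{p+1}$.

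\emph{(ii)} The quadratic part of $P$ vanishes when each $\pl_k$ is replaced by $k$.
\end{lemma}

\begin{proof}
(i) Since $m\le p+3$, the only other candidate is $\pl_1\pl_{p+2}$, in the last symbol. Its coefficient there is $2(p+1)\big(\frac1{p+2}-\frac12\big)+p\big(1-\frac1{p+2}\big)=0$.

(ii) The quadratic part of $S_{\ell+1}$ is $\frac12\sum_{j+k=\ell+1}\pl_j\pl_k/(jk)$, and the linear part of $S_\ell$ is $\pl_\ell/\ell$. The value is therefore $\frac\ell2-\frac\ell2=0$ for $\BY_\ell$, and $\ell-(\ell-1)-1=0$ for $\BY_{1,\ell-1}$.
\end{proof}

By (i), we may set $y_k=0$ for $k>p+1$ when applying $P(\pl_y)$.

\begin{proposition}\label{hirota}
At every point $t$ with $t_p=t_{p+1}=0$,
\begin{equation}\label{H}
P(\pl_y)\Big[\e^{q(y)}F(t+y)F(t-y)\Big]_{y=0}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Multiply the two Fredholm series and collect the terms with $N$ pairs $(u_i,v_i)$ in all. Their contribution to the bracket is the integral \eqref{FN} with $C_\NN$ replaced by
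\[
\Psi(y)=\e^{q(y)}\sum_{I\sqcup J=\NN}C_IC_J\,\e^{(V_t-V_{t+y})[I]+(V_t-V_{t-y})[J]} .
\]
So it is enough to prove that $P(\pl_y)\Psi(0)=0$. For this purpose we may discard monomials in $y$ of weight at least $p+4$, as well as terms of $V$ that are constant in $u$. We write $\equiv$ for equality up to such terms.

By \eqref{dV}, $\pl_j\pl_kV\equiv jk\,h_{j+k}$, which is constant in $u$ for all $t$ unless $j+k\ge p+2$. Hence $\pl_i\pl_j\pl_kV$ is constant in $u$ unless $i+j+k\ge\frac32(p+2)\ge p+4$. Taylor's formula therefore stops at second order:
\[
V_t-V_{t\pm y}\equiv\pm\xi_y-\frac12\sum_{j,k}jk\,y_jy_k\,h_{j+k}.
\]
Put $H(y)=\frac12\sum_{j,k}jk\,y_jy_k\,h_{j+k}[\NN]$. Its monomials have weight at least $p+2$. Those of $\Phi-\Phi(0)$ have weight at least $2$, because $\Phi$ is even. Thus
\[
\Psi\equiv\e^{-H}\Phi\equiv\Phi-\Phi(0)H .
\]
Now $P(\pl_y)\Phi(0)=0$ by Proposition \ref{bilinear}. Finally, $P(\pl_y)H(0)$ is $h_m[\NN]$ times the quadratic part of $P$ evaluated at $\pl_k=k$, which is zero by Lemma \ref{symbols}(ii).
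\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$ with $t_1=t_p=t_{p+1}=0$. By \eqref{H}, the function $\tau(t+y):=\e^{q(y)/2}F(t+y)$ satisfies $P\,\tau\circ\tau=0$ at the point $t$. There $\pl_j\pl_k\log\tau=q_{jk}+\pl_j\pl_k\log F$, and the higher derivatives of $\log\tau$ are those of $\log F$.

The relations \eqref{vir} hold for $\log F$ as well, identically in $t_1,\dots,t_p$, $w$ and the $a_i$. Iterating the first two replaces each $\pl_k$ with $k\le p$ by $\nabla_k$. Differentiating the third in $t_j$, $j\le p$, gives $\pl_j\pl_{p+1}\log F=(\mathcal E-j/p)\nabla_j\BQ$ at $t$. By Lemma \ref{symbols}(i) no other derivatives occur. So $\BQ$ satisfies the equation produced by \eqref{rule}.

To see that this equation is nonlinear, it suffices to find in $P$ a quartic monomial with all indices less than $p$. Such a monomial contributes products of two second derivatives of $\BQ$ carrying exactly these four indices, and no other monomial does. For $\BY_\ell$ and $\BY_{1,\ell-1}$ with $\ell\le p+1$, take $\pl_1^3\pl_{\ell-2}$. For the last symbol and $p\ge3$, take $\pl_1^2\pl_2\pl_{p-1}$. If $c>0$ is its coefficient in $S_{p+3}$, its coefficient in $\pl_1S_{p+2}$ is $2c$, so its coefficient in $P$ is $2(p+1)c-2pc\ne0$. For $p=2$ the even part of the last symbol, $6\BY_4+2\BY_{1,3}$, is zero.

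Equations \eqref{airy}--\eqref{G4} are read off in the appendix.
\end{proof}

\begin{remark}\label{same}
In \cite[Section 4]{ACvM} the PDEs are formed by inserting $\log\tau=\BQ+\log\tau_0$ in the Hirota equations and using the constraints \eqref{vir}. Here $\pl_k\log\tau_0=-\frac p{p+k}\res z^{p+k}du$ for $k<p$. This is the same as \eqref{rule}. Indeed, \eqref{dV} and \eqref{Bq} give
\[
\pl_j\pl_k\log\tau_0=\res z^k\,dB_j=q_{jk}.
\]
If $t_i$ is given degree $p+1-i$, the polynomial $q_{jk}$ is homogeneous of degree $j+k$. So $\pl_i\pl_lq_{jk}=0$ when $i+j+k+l<2p+2$, and no higher derivatives of $\log\tau_0$ contribute. Lastly, $q_{jp}=0$ because $B_p=z^p$, and $q_{j,p+1}$ enters only the term free of $\BQ$.
\end{remark}

\appendix
\section{The explicit equations of Theorem \ref{main}}

The even parts of $24\,\BY_3$ and $12\,\BY_4$ are $\pl_1^4+3\pl_2^2-4\pl_1\pl_3$ and $\pl_1^3\pl_2+2\pl_2\pl_3-3\pl_1\pl_4$. With $g=\log\tau$ and subscripts for derivatives, the two Hirota equations read
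\[
g_{1111}+6g_{11}^2+3g_{22}-4g_{13}=0,\qquad
g_{1112}+6g_{11}g_{12}+2g_{23}-3g_{14}=0 .
\]
Write $\zeta=z+\alpha z^{-1}+\beta z^{-2}+\cdots$, which agrees with the notation of Case 3. Then $q_{11}=-\alpha$ and $q_{12}=-2\beta$. Under \eqref{rule} the terms free of $\BQ$ cancel, since the equations hold for $E=\emptyset$, where $\BQ=0$. If $\BQ_{jk}$ denotes the image of $g_{jk}-q_{jk}$, we are left with
\begin{align*}
\mathcal A&:=\pl^4\BQ+6(\pl^2\BQ)^2-12\alpha\pl^2\BQ+3\BQ_{22}-4\BQ_{13}=0&&(p\ge2),\\
\mathcal B&:=\pl_2\pl^3\BQ+6(\pl_2\pl\BQ)(\pl^2\BQ-\alpha)-12\beta\pl^2\BQ+2\BQ_{23}-3\BQ_{14}=0&&(p\ge3).
\end{align*}
At $t_1=0$ we have $\alpha=0$ for $p=2$, and $\alpha=\frac23t_2$, $\beta=0$ for $p=3$. The remaining entries are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&\BQ_{22}&\BQ_{13}&\BQ_{23}&\BQ_{14}\\ \hline
p=2&\pl_w^2\BQ&(\vr-w\pl_w-\frac12)\pl\BQ&&\\
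p=3&\pl_2^2\BQ&-\pl_w\pl\BQ&-\pl_2\pl_w\BQ&(\vr-w\pl_w-\frac23t_2\pl_2-\frac13)\pl\BQ\\
p\ge4&\pl_2^2\BQ&\pl_3\pl\BQ&\pl_2\pl_3\BQ&\nabla_4\pl\BQ
\end{array}
\]
Thus $\mathcal A=0$ gives \eqref{airy}, \eqref{P1} and \eqref{G1}, while $\mathcal B=0$ gives \eqref{P2} and \eqref{G2}. The equation $\pl^2\mathcal A=0$, written in terms of $U=\pl^2\BQ-\alpha$, gives \eqref{P4} and \eqref{G4}. Finally, using $\pl\vr=(\vr+1)\pl$, we find
\[
\pl_2\mathcal A-\pl\mathcal B=3\pl_2^3\BQ+6\big((\pl_2\pl^2\BQ)(\pl^2\BQ)-(\pl_2\pl\BQ)(\pl^3\BQ)\big)+3L,
\]
where
\[
L=\begin{cases}
(\vr-w\pl_w-2t_2\pl_2-2)\pl^2\BQ+2\pl_2\pl_w\pl\BQ,&p=3,\\[2pt]
-2\pl_2\pl_3\pl\BQ-(2\alpha\pl_2-4\beta\pl-\nabla_4)\pl^2\BQ,&p\ge4.
\end{cases}
\]
Dividing by $3$ gives \eqref{P3} and \eqref{G3}.\qed

\end{document}
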